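\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\def\qed{\hfill $\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dv}{\operatorname{div}}

\title{Quasi-periodic forced oscillations\\ with arbitrarily small damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Does a nonlinear oscillator driven by several incommensurable frequencies have a motion with these same frequencies? This old question of the theory of vibrations was posed in 1950 by Stoker \cite{St} for Duffing's equation and is known as Stoker's problem. To describe it, consider
\begin{equation}\label{osc}
\ddot x+c\dot x+g(x)=\eps f(\omega t,x).
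\end{equation}
Here $g$ and $f$ are real analytic, $g(0)=0<g'(0)$, and $f$ is $2\pi$-periodic in each of its $d\ge2$ angles. The frequency vector is Diophantine:
\begin{equation}\label{dio}
|k\cdot\omega|\ge\gamma|k|^{-\tau},\qquad k\in\Z^d\setminus\{0\},\quad |k|=\textstyle\sum|k_i|.
\end{equation}
A \emph{response solution} is a solution of the form $x(t)=\xi(\omega t)$ with $\xi$ continuous on $\T^d$. The contraction principle gives one when the damping $c$ is large compared with the forcing. Stoker asked what happens for small or zero damping.

The first answers are due to Moser \cite{M65}, for $c=0$, and to Friedman \cite{Fr}. Both adjust the coefficient $g'(0)$ in order to avoid resonances with $\omega$. Braaksma and Broer \cite{BB} covered the plane of the parameters $(g'(0),c)$ except for a family of resonance bubbles along the axis $c=0$. Jorba and Sim\'o \cite{JS} obtained a Cantor set of values of $\eps$. Wang, You and Zhou \cite{WYZ} allowed two Liouvillean frequencies, again at the price of excluding parameters. Broer, Han{\ss}mann, Jorba, Villanueva and Wagener \cite{BHJVW} entered the resonances by averaging and found new gaps inside the old ones. Degenerate equilibria have been treated under hypotheses on their normal form, see \cite{You,SY}. To our knowledge, it has remained open whether a response solution exists for all the excluded parameters.

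The purpose of this paper is to show that it does. If the free oscillations are not isochronous, then (\ref{osc}) has a small response solution for every small $\eps$ and \emph{every} $c$. The threshold for $\eps$ is independent of $c$, and no non-resonance condition is imposed on $g'(0)$. The result for $c\neq0$ follows from a theorem on planar systems in which the equilibrium may be arbitrarily degenerate, provided that its index is not zero.

We take our starting point from Makarenkov and Ortega \cite{MO}. In their study of periodic forcing near a limit cycle there is only one critical direction, and a Lyapunov--Schmidt reduction together with Brouwer degree handles all the zeros of the bifurcation function that have non-zero index, whatever their multiplicity. In our problem the damping leaves at most one critical direction, as in \cite{NS}, and their strategy works once the forcing is smaller than a high power of $|c|$. The main task is to reach that situation. We do it through finitely many changes of variables, each of which reduces the forcing. No non-degeneracy condition survives these changes, but two weaker properties do: a non-zero degree, and the absence of isochronous discs reaching the boundary of the domain. Several of the tools are borrowed. Rotating frames at resonances are used in \cite{El,BHJVW}, the averaging is in the spirit of \cite{Ne}, and modifying terms go back to \cite{M67}. Their elimination by a topological or variational argument appears in \cite{Ch,XJ,CG}.

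Section~\ref{two} collects some facts on autonomous fields. Section~\ref{three} contains the main Theorem, its application to (\ref{osc}) and its proof, which relies on three Lemmas. These are proved in Section~\ref{four}.

\section{The autonomous system}\label{two}

Let $J$ be the rotation by $\pi/2$ and $R_\phi=e^{\phi J}$. For a compact set $D\subset\R^2$, let $D_r$ be the set of points of $\mathbb{C}^2$ at distance less than $r$ from $D$. We put $S_r=\{\theta\in\mathbb{C}^d:\max|{\rm Im}\,\theta_i|<r\}$ and $\T^d_r=S_r/2\pi\Z^d$. Functions are holomorphic on the sets indicated and real for real arguments.

The estimates will be expressed in terms of a number $\rho>0$. It is always assumed small enough, depending on $\omega$ and on the exponents that are being used. The letter $C$ denotes positive constants that depend only on $d$ and $\tau$ and may change from line to line. A quantity bounded by $\rho^{-C}$ is called \emph{tame}. We consider vector fields $X$ with
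\begin{equation}\label{bounds}
D\subset\{|z|\le1\},\qquad |X|\le\rho^{-1}\ \mbox{ on }D_\rho,\qquad |X|\ge\rho\ \mbox{ on }\partial D.
\end{equation}
By Cauchy's estimates their derivatives of order $j$ are $O(\rho^{-1-j})$ on $D_{\rho/2}$. The next result describes the points where $X$ is small.

\begin{lemma}\label{points}
Assume that $|X|\le\rho^{-1}$ on $D_\rho$, $p\in D$ and $|X(p)|\le\eta\le\rho^{100}$.

\noindent{\rm(i)} If $|\det X'(p)|\ge\eta^{1/4}$, then the connected component of $p$ in the real set $\{|X|\le\eta\}$ lies within distance $\eta^{1/2}$ of $p$ and contains exactly one zero $q$ of $X$. Moreover $|\det X'(q)|\ge\frac12|\det X'(p)|$.

\noindent{\rm(ii)} If $\dv X=0$ and $|\det X'(p)|\le\eta$, then there is a complex matrix $L$ with $|L|\le\eta^{1/2}$, $|L^{-1}|\le\eta^{-3/4}$ and
$$|L^{-1}X(p+L\zeta)|\le\eta^{1/5}\quad\mbox{for }\zeta\in\mathbb{C}^2,\ |\zeta|<1.$$
\end{lemma}

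\noindent{\bf Proof.} (i) We have $|X'(p)^{-1}|=O(\rho^{-2}\eta^{-1/4})$, while $X'$ varies by $O(\rho^{-3}\eta^{1/2})$ on the ball $|z-p|\le\eta^{1/2}$. Hence $X$ maps this ball diffeomorphically onto a neighborhood of $\{|y|\le\eta\}$, and $\det X'$ varies there by $O(\rho^{-5}\eta^{1/2})$.

(ii) Choose a unitary matrix $U$ such that $U^{-1}X'(p)U$ is upper triangular. Its diagonal entries have modulus at most $\eta^{1/2}$. Put $L=\eta^{1/2}U\,{\rm diag}(1,\eta^{1/4})$. The constant term, the linear term and the Taylor remainder of $L^{-1}X(p+L\zeta)$ are all $O(\rho^{-3}\eta^{1/4})$. \qed

\medskip
Under (\ref{bounds}) the zero $q$ in (i) belongs to $D$, since the component cannot meet $\partial D$. The set $\{p+L\zeta:|\zeta|<1\}$ in (ii) will be called a \emph{slow box}. On $|\zeta|\le1/2$ the field and its Lipschitz constant are $O(\eta^{1/5})$. Therefore a closed orbit through $p$ has period at least $\eta^{-1/5}/C$.

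From now on in this section $\dv X=0$, so that locally $X=\pm J\nabla h$. The field $V=\nabla h/|\nabla h|^2$ satisfies
\begin{equation}\label{bracket}
dh(V)=1,\qquad [X,V]=(\dv V)X.
\end{equation}
Thus the linearized flow is triangular in the frame $(X,V)$, with unit diagonal and off-diagonal entry $\pm\int\dv V\,dt$.

We shall use the convergence of the normal form in one degree of freedom \cite{M58,SM}: near a non-degenerate zero there are analytic area-preserving coordinates in which $h$ is a function $F(uv)$ (saddle) or $F(u^2+v^2)$ (center). The size and the bounds of this chart are uniform when $h$ is close to $uv$ or $u^2+v^2$ on the unit polydisc. By a linear change and a dilation we deduce the following. At a zero in $D$ with $|\det X'|\ge\rho^{C}$, the chart contains a complex polydisc of radius $\rho^{C'}$, it is tame together with its inverse, and $F'$ is nearly constant on it.

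A \emph{period disc} is a closed topological disc formed by a non-degenerate center $o$ and closed orbits around it. The \emph{frequency} of an orbit of period $T$ is $2\pi/T$, and that of $o$ is $(\det X'(o))^{1/2}$. We say that $o$ satisfies (N) if the following holds.

\medskip\noindent{\bf (N)} If $\Delta\subset D$ is a period disc around $o$ on which the frequency differs from that of $o$ by at most $\rho$, then $\Delta\cap\partial D=\emptyset$.

\medskip
For instance, the solution of $\ddot x+ax+bx^3=0$ with small amplitude $A$ has frequency $\sqrt a+\frac{3b}{8\sqrt a}A^2+O(A^4)$. If $a>0$ and $b\ne0$, then (\ref{bounds}) and (N) hold on the disc of small radius $r$ with $\rho=r^3$.

\section{Main result and an example}\label{three}

Consider the perturbed system
\begin{equation}\label{pert}
\dot z=X(z)+P(\omega t,z),\qquad z\in\R^2.
\end{equation}
The field $P$ is defined on $\T^d_s\times\{|z|<s\}$ for a fixed $s>0$, and $\|P\|$ is its supremum norm. Divergences are always taken with respect to $z$.

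\begin{theorem}\label{main}
Let $\omega$ satisfy (\ref{dio}) and let $X$ be a real analytic field with $\dv X=0$. Assume that the origin is an isolated zero of $X$ with non-zero index, and that it is not an isochronous center. Then there are $\eps_0>0$ and $\alpha>0$ with the following property. If $\|P\|\le\eps_0$ and $\dv P$ is a constant different from zero, then (\ref{pert}) has a solution $z(t)=Z(\omega t)$ with $Z:\T^d\to\R^2$ real analytic and $|Z|\le\|P\|^\alpha$.
\end{theorem}

The point is that $\eps_0$ and $\alpha$ do not depend on the value of $\dv P$. As an illustration we answer Stoker's question.

\begin{corollary}\label{stoker}
Assume that the small oscillations of $\ddot x+g(x)=0$ do not all have the same period. Given $\delta>0$ there is $\eps_1>0$ such that, for $|\eps|\le\eps_1$ and every $c\in\R$, equation (\ref{osc}) has a response solution with $|x|+|\dot x|<\delta$.
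\end{corollary}

\noindent{\bf Proof.} Take $X=(y,-g(x))$ and $P=(0,-cy+\eps f)$. Theorem~\ref{main} gives $c_0>0$ such that the conclusion holds for $0<|c|\le c_0$ and small $\eps$. For $|c|\ge c_0$ the quotient $(1+|\nu|)/|g'(0)-\nu^2+ic\nu|$ is bounded uniformly in $c$ and $\nu\in\R$. The contraction principle then applies in the algebra of absolutely convergent Fourier series.

For $c=0$ we use a theorem of Corsi and Gentile \cite{CG}. Let $H_0(I)+\eps H_1(\omega t,\beta,I)$ be a real analytic Hamiltonian, periodic in the angles, with $H_0'(I_*)=0\ne H_0''(I_*)$. Then for all small $\eps$ there is a quasi-periodic solution with frequency vector $\omega$ and with $I$ close to $I_*$. Let $(I,\phi)$ be action-angle variables for the free oscillator, and $\Omega(I)$ its frequency. Since $\Omega$ is not constant and $\Z^d\cdot\omega$ is dense, there are arbitrarily small $I_*>0$ with $\Omega(I_*)=k\cdot\omega$ for some $k$ and $\Omega'(I_*)\neq0$. It is enough to put $\beta=\phi-k\cdot\omega t$. \qed

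\medskip
The Corollary applies to the pendulum and to Duffing's equation
$$\ddot x+c\dot x+ax+bx^3=\eps f(\omega t),\qquad a>0,\ b\neq0,$$
even if $\sqrt a=k\cdot\omega$. For small $c\ne0$ the Theorem also covers $a=0$. Neither of the hypotheses on the equilibrium can be dropped. The only response solution of $\ddot x+c\dot x+\omega_1^2x=\eps\cos\omega_1t$ has amplitude $|\eps/(c\omega_1)|$, and $\ddot x+c\dot x+x^2=-\eps$ has none if $\eps>0$. We make no claim about uniqueness or stability, and the width of analyticity of $Z$ may depend on $c$.

\medskip
To prove the Theorem we need a class of equations that is preserved when we pass to a frame rotating with a subharmonic of the forcing. A \emph{$\rho$-system} consists of an equation (\ref{pert}), a compact set $D$ and a vector $\kappa\in\mathbb{Q}^d$ with the following properties.
\begin{itemize}
\item[(S1)] $X$ satisfies (\ref{bounds}) and $P$ is defined on $S_\rho\times D_\rho$.
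\item[(S2)] The rotations $g_m=R_{2\pi\kappa\cdot m}$, $m\in\Z^d$, form a group of order $l\le\rho^{-1}$. They preserve $D$ and $X$, and $P(\theta+2\pi m,g_mz)=g_mP(\theta,z)$.
\item[(S3)] If $l=1$, then $\deg(X,{\rm int}\,D)\neq0$. If $l>1$, then $0\in D$.
\end{itemize}
The \emph{admissible zeros} of $X$ are all its zeros in $D$ if $l=1$, and only the origin if $l>1$. A \emph{response} is a solution $Z(\omega t)$ with $Z:\R^d\to\R^2\cap D_\rho$ real analytic and $Z(\theta+2\pi m)=g_mZ(\theta)$. Notice that (S1)--(S3) and (N) remain valid when $\rho$ is decreased.

We now state three Lemmas. The first one provides action-angle coordinates on a disc that is large enough for the variation of the frequency to be visible.

\begin{lemma}\label{coord}
In a $\rho$-system with $\dv X=0$, let $o$ be an admissible zero with $\det X'(o)\ge\rho^2$ that satisfies {\rm(N)}. There are $\sigma=\rho^C$, a disc $B=\{|z|\le r_*\}$ with $r_*\le1$, and a map $\Psi:B_\sigma\to D_\rho$ with $\det\Psi'=1$ and $|\Psi'|\le\sigma^{-1}$, which commutes with the $g_m$ and pulls $X$ back to
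$$\Omega(z_1^2+z_2^2)Jz,\qquad |\Omega|\le\sigma^{-1},\qquad |\Omega(r_*^2)-\Omega(0)|\ge\sigma.$$
\end{lemma}

The second is an averaging result on a set of slow points. Nothing is assumed about the shape of this set. We put $C_0=100(d+1)$.

\begin{lemma}\label{aver}
Let $n\le d+1$, $\nu\in\R^n$, $N\in\mathbb{N}$, $\beta\le\sigma$ and $\sigma^N\le\eta\le\beta^{C_0}$, where $\sigma$ is small enough in terms of $N$ and $d$. Let $\K\subset\R^2$ be compact and assume that
\begin{itemize}
\item[{\rm(a)}] for $|k|\le\sigma^{-2}$, either $k\cdot\nu=0$ or $|k\cdot\nu|\ge\beta$;
\item[{\rm(b)}] $\dv X=0$ and $|X|\le\sigma^{-1}$ on $\K_\sigma$, and $|X|,|\det X'|\le\eta$ on $\K$;
\item[{\rm(c)}] $\dv P=-c$ and $|P|\le\epsilon\le\eta^2$ on $\T^n_\sigma\times\K_\sigma$.
\end{itemize}
Then an area-preserving change $\Phi:\T^n_{\sigma/2}\times\K_\eta\to\K_\sigma$ transforms the system $\dot\vartheta=\nu$, $\dot z=X+P$ into
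$$\dot\vartheta=\nu,\qquad\dot z=X+\bar P+Q,\qquad|\bar P|\le\epsilon/\eta,\qquad|Q|\le\sigma^N.$$
Here $\dv\bar P=-c$, $\dv Q=0$, and $\bar P$ contains only harmonics with $|k|\le\sigma^{-2}$ and $k\cdot\nu=0$. Every symmetry $(\vartheta,z)\mapsto(\vartheta+a,R_\phi z)$ of $\K$, $X$ and $P$ is inherited by $\Phi$, $\bar P$ and $Q$.
\end{lemma}

The third Lemma produces the solution.

\begin{lemma}\label{end}
There is $M_0=M_0(d,\tau)$ such that a $\rho$-system with $|P|\le\rho^{M_0}$ has a response in each of the following cases:
\begin{itemize}
\item[{\rm(a)}] at some admissible zero both eigenvalues of $X'$ have real part of modulus at least $\rho$;
\item[{\rm(b)}] $\dv X$ is a constant of modulus at least $\rho$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{main}.} Write $\dv P=-c\ne0$. Let $M$ be a large exponent, to be chosen after all the constants $C$. We call a $\rho$-system \emph{weakly damped} if
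$$\dv X=0,\qquad\dv P=-c,\qquad|P|\le\rho^M,$$
and every admissible non-degenerate center satisfies (N). We shall prove the following claim.

\medskip\noindent\emph{There are $M$ and $\rho_0$ such that, for $\rho\le\rho_0$, a weakly damped $\rho$-system either has a response or can be reduced to a weakly damped $\rho_+$-system with $\rho_+\le\rho^2$.}
\medskip

\noindent By a reduction we mean that each response of the new system yields a response of the old one. A quantity bounded by $\rho^{M-C}$ will be called \emph{negligible}. In particular $c$ is negligible, by Cauchy's estimate. The exponent $N$ of Lemma~\ref{aver} will be chosen after $M$. Put
$$\beta_1=\rho^{4\tau+2},\qquad\eta_1=\beta_1^{4C_0}.$$

\noindent\underline{Step 1.} Some admissible zero has $\det X'\le-\eta_1^{10}$.

This zero is a saddle with eigenvalues of modulus at least $\eta_1^5$. If $M$ is large, Lemma~\ref{end}(a) applies with $\eta_1^5$ in place of $\rho$ and gives a response.

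\medskip\noindent\underline{Step 2.} All admissible zeros have $|\det X'|<\eta_1^{10}$.

The set $\{z\in D:|X|\le\eta_1\}$ is compact and semianalytic, so it has finitely many components. Let $D_+$ be a component with non-zero degree if $l=1$, and the component of the origin if $l>1$. It is invariant under the $g_m$, it contains an admissible zero, and $|X|=\eta_1$ on $\partial D_+$. By Lemma~\ref{points}(i), $|\det X'|<\eta_1^{1/4}$ on $D_+$. We apply Lemma~\ref{aver} with
$$\K=D_+,\quad\vartheta=\theta/l,\quad\nu=\omega/l,\quad\sigma=\rho^2,\quad\beta=\beta_1,\quad\eta=\eta_1^{1/4}.$$
The field $\bar P$ is autonomous and negligible, and (S2) is preserved. Define
$$X_+=X+\bar P+\tfrac c2z.$$
Then $\dv X_+=0$, and $X_+-X$ is negligible in the $C^1$ norm on $D_+$. Hence $|X_+|\ge\eta_1/2$ on $\partial D_+$ and (S3) holds.

We check (N) for any $\rho_+\le\eta_1^5$. Let $o$ be an admissible center of $X_+$. Then $|\det X'(o)|\le2\eta_1^{10}$. This is clear if $l>1$. If $l=1$ it follows from Lemma~\ref{points}(i) with $\eta=\eta_1^{40}$, because $X(o)$ is negligible. So on a period disc $\Delta$ as in (N) the frequency of $X_+$ is at most $3\eta_1^5$. Let $h$ be the Hamiltonian of $X_+$ on $\Delta$ with minimum $h(o)=0$. The derivative of $h$ with respect to the enclosed area is the frequency divided by $2\pi$, and the area is at most $\pi$. Thus $0\le h\le2\eta_1^5$ on $\Delta$.

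The flow of $-\nabla h$ preserves $\Delta$, and along it $|\nabla h|$ decays at most like $\exp(-t\rho^{-3})$. Starting from $z\in\Delta$, the function $h$ therefore drops by at least $\rho^3|X_+(z)|^2/2$. It follows that $|X_+|\le\eta_1^2$ on $\Delta$, and $\Delta$ does not meet $\partial D_+$.

\medskip\noindent\underline{Step 3.} Some admissible zero has $\det X'\ge\eta_1^{10}$.

We apply Lemma~\ref{coord} with $\eta_1^5$ in place of $\rho$. Taking $\kappa\in[0,1)^d$, we then substitute $z=R_{\kappa\cdot\theta}y$, where $\theta=\omega t$. This gives
$$\dot y=\Omega(|y|^2)Jy+P_1(\theta,y),$$
where $\Omega$ has been shifted by the constant $\kappa\cdot\omega$, and $P_1$ is negligible and $2\pi$-periodic in $\theta$. Responses now correspond to $2\pi$-periodic functions of $\theta$. For a number $\lambda$ with $|\lambda-\Omega(0)|\le1$, we introduce an angle $\phi$ with $\dot\phi=\lambda$ and put $y=R_\phi w$. Then
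\begin{equation}\label{rot}
\dot w=(\Omega(|w|^2)-\lambda)Jw+R_{-\phi}P_1(\theta,R_\phi w).
\end{equation}
This system is invariant under $(\phi,w)\mapsto(\phi+a,R_{-a}w)$ for all real $a$. Fix $\sigma=\rho^C$, independent of $\lambda$, so that (\ref{rot}) is defined on $\T^{d+1}_\sigma\times B_\sigma$, its autonomous part and $\Omega'$ are bounded by $\sigma^{-1}$, and $|\Omega(r_*^2)-\Omega(0)|\ge\sigma$.

Put $K=\sigma^{-2}$ and $\beta_2=\sigma^{4\tau+3}$. We distinguish two cases.
\begin{itemize}
\item \emph{Resonant case:} $|k\cdot\omega+j\Omega(0)|\le\beta_2^{2C_0}/4$ for some $(k,j)$ with $j\neq0$ and $|k|+|j|\le K$. We take $\lambda=-k\cdot\omega/j$ and $\beta=\beta_2$.
\item \emph{Non-resonant case:} there is no such pair. We take $\lambda=\Omega(0)$ and $\beta=\beta_2^{2C_0}/4$.
\end{itemize}
In both cases $\nu=(\omega,\lambda)$ satisfies hypothesis (a) of Lemma~\ref{aver}. In the first one this follows from (\ref{dio}) and
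\begin{equation}\label{div}
k'\cdot\omega+j'\lambda=(jk'-j'k)\cdot\omega/j.
\end{equation}
Put $\eta_2=\beta^{2C_0}$, so that $|\Omega(0)-\lambda|\le\eta_2/4$. Let $r_+$ be the first radius at which $|\Omega(r^2)-\lambda|=\eta_2$, and $r_-$ the last radius below $r_+$ at which $|\Omega(r^2)-\lambda|=\eta_2/2$. They exist because $\Omega$ varies by at least $\sigma$, and $r_-^2\ge\sigma\eta_2/4$. On $D_+=\{|w|\le r_+\}$ the autonomous part of (\ref{rot}) is bounded by $\eta_2$, and its Jacobian determinant is
$$(\Omega-\lambda)(\Omega-\lambda+2|w|^2\Omega')=O(\eta_2/\sigma).$$
So Lemma~\ref{aver} applies with $\K=D_+$, $\vartheta=(\theta,\phi)$ and $\eta=\eta_2^{1/2}$.

In the resonant case we restrict to $\phi=-k\cdot\theta/j$. By (\ref{div}), $\bar P$ becomes independent of $\theta$. The symmetry of (\ref{rot}) gives (S2) with $\kappa_+=k/j$, whose group has order at most $K$. It also shows that a response of the new system gives a $2\pi$-periodic function $y(\theta)$. We put $\Omega_+=\Omega-\lambda$.

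In the non-resonant case $\bar P$ is independent of $(\theta,\phi)$ and commutes with all rotations. We return to the fixed frame. By the symmetry, the angle $\phi$ disappears from the equation and from the change of variables. We put $\kappa_+=0$ and $\Omega_+=\Omega$.

In both cases the new equation is $\dot z=\Omega_+(|z|^2)Jz+\bar P(z)+Q(\omega t,z)$, and we define
$$X_+=\Omega_+(|z|^2)Jz+\bar P+\tfrac c2z.$$
On the annulus $r_-\le|z|\le r_+$ we have $|\Omega_+|\ge\eta_2/2$; in the non-resonant case this is because $|\Omega(0)|>\beta$. The values of $|\Omega_+|$ on the two boundary circles differ by $\eta_2/2$. Now $X_+$ is a negligible Hamiltonian perturbation of $\Omega_+Jz$. Hence $|X_+|\ge\eta_2^2$ on $\partial D_+$, its degree is $1$, and (S3) holds. Moreover its orbits through the annulus are closed and close to circles, with frequencies within $\eta_2/16$ of $|\Omega_+|$. A period disc that meets $\partial D_+$ contains such an orbit near each boundary circle. Therefore (N) holds at every center for $\rho_+\le\eta_2/8$.

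\medskip\noindent\underline{Step 4.} End of the proof of the claim.

In Steps 2 and 3 we have reduced the system to
\begin{equation}\label{new}
\dot z=X_+(z)-\tfrac c2z+Q(\omega t,z),\qquad\dv X_+=\dv Q=0.
\end{equation}
The widths of the domains, the upper and lower bounds on $X_+$, the order of the group and the threshold in (N) are controlled by powers of $\rho$ that do not depend on $M$ or $N$. We can therefore fix $\rho_+=\rho^C\le\rho^2$ so that (S1)--(S3) hold for both $X_+$ and $X_+-\frac c2z$, and (N) holds for $X_+$. Next we fix $M$ large enough for Steps 1--3. Finally we fix $N$ so large that Lemma~\ref{aver} applies and $|Q|\le(\rho_+^M/2)^{M_0}$. These choices determine $\rho_0$.

If $|c|\le\rho_+^M/2$, then (\ref{new}) is a weakly damped $\rho_+$-system with perturbation $Q-\frac c2z$. Otherwise we regard $X_+-\frac c2z$ as the autonomous part. Lemma~\ref{end}(b), with $\rho_+^M/2$ in place of $\rho$, then gives a response. The claim is proved.

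\medskip\noindent\underline{Step 5.} Conclusion.

Every weakly damped $\rho$-system satisfies $|c|\le C\rho^{M-1}$. Since $c\neq0$, the reduction cannot be repeated indefinitely. Hence all weakly damped $\rho$-systems with $\rho\le\rho_0$ have a response.

Let $X$ be as in the Theorem, $D=\{|z|\le r\}$ and $\kappa=0$. By \L ojasiewicz's inequality, (\ref{bounds}) holds with $\rho=r^m$ for some $m\ge1$ and all small $r$. Condition (N) is vacuous unless the origin is a non-degenerate center. In that case the frequency is a non-constant analytic function of the energy, and (N) holds after increasing $m$. Choosing $r$ by $r^{mM}=\|P\|$ we obtain a weakly damped system, and so a response with $|Z|\le2r$. The Theorem follows with $\alpha=1/(2mM)$. \qed

\section{Proofs of the Lemmas}\label{four}

\noindent{\bf Proof of Lemma~\ref{coord}.} It has three parts.

\noindent\underline{1. The disc.} Normalize the Hamiltonian so that it has the minimum $h(o)=0$. Let $\Gamma_E$ be the closed orbit of energy $E$ around $o$ and $T(E)$ its period. We have $\rho^2/C\le T(0)\le2\pi/\rho$. Let $\delta\le\rho^6$ be a number to be fixed below, and let $E$ grow as long as $|T(E)-T(0)|<\delta$. The frequency varies by less than $\rho$, so by (N) these orbits do not reach $\partial D$. Their periods are bounded, so they cannot approach another equilibrium. Since $\dv X=0$, the family continues beyond each closed orbit. Hence there is a first value $E_*$ with $|T(E_*)-T(0)|=\delta$, and $\Gamma_{E_*}$ bounds a period disc $\Delta\subset D$.

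\medskip\noindent\underline{2. A lower bound for the velocity.} Put $m(E)=\min_{\Gamma_E}|X|$. Choose $E_0=\rho^C$ so that the orbits with $E\le2E_0$ lie in the normal form chart of $o$. We shall prove that $m(E)\ge\rho^C$ on $[E_0,E_*]$ for a suitable $\delta=\rho^C$. Until $\delta$ is fixed, the constants will not depend on it.

The periods are at most $7/\rho$. By the remark after Lemma~\ref{points}, $|\det X'|>\rho^{100}$ at every point of $\Gamma_E$ where $|X|\le\rho^{100}$. Around the zeros in $D$ with $|\det X'|\ge\rho^{100}/2$ we take disjoint normal form squares $|u|,|v|\le r$, with $r=\rho^C$ so small that $|F''|\le|F'|/(4r^2)$. By Lemma~\ref{points}(i) there is $\mu_0=\rho^C$ such that each point of $\Gamma_E$ with $|X|\le\mu_0$ lies in the part $|u|,|v|\le r/2$ of one of these squares. If the corresponding zero is a center, then $\Gamma_E$ is a small loop around it, and so the zero is $o$. Decreasing $\mu_0$, we exclude this for $E\ge E_0$.

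Fix $E\in[E_0,E_*]$. A \emph{passage} is an arc along which $\Gamma_E$ crosses the square of a saddle with $e=|uv|\le r^2/2$. Its duration is
$$t=\frac{\log(r^2/e)}{|F'|}.$$
The number $e$ decreases when $E$ increases. Otherwise $h$ would decrease along the diagonal from the arc to the saddle, and the saddle would lie inside $\Gamma_E$. Thus $de/dE=-1/|F'|$, and
$$\frac{dt}{dE}\ge\frac1{2e|F'|^2}>0.$$
If $m(E)\le\mu_0$, the minimum of $|X|$ is attained on a passage, and on this passage $e\le\rho^{-C}m(E)^2$.

On the remaining arcs $|X|\ge\mu_0$. By (\ref{bracket}), the derivative with respect to $E$ of the duration of such an arc is $\int\dv V\,dt$ plus two tame terms coming from the sides of the squares. The number of arcs is tame, since each passage lasts at least $\rho^2/C$. Adding up, we find a constant $C_1\geq 2$ such that
\begin{equation}\label{Tprime}
T'(E)\ge\rho^{C_1}m(E)^{-2}-\rho^{-C_1},\qquad E_0\le E\le E_*.
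\end{equation}
When $m(E)>\mu_0$ this is just the bound on $\oint\dv V\,dt$. We also take $C_1$ so large that $\rho^{C_1}\le E_0$.

Set $\mu=\rho^{C_1+1}$ and $\delta=\rho^{C_1+4}$. Suppose that $m(E_1)\le\mu$ for some $E_1\in[2E_0,E_*]$. Along the flow of $V$ the derivative of $|X|^2$ is $O(\rho^{-2})$. Hence $m^2\le2\mu^2$ on $[E_1-\rho^3\mu^2,E_1]$. By (\ref{Tprime}), $T$ increases on this interval by at least $\rho^{C_1+3}/4>2\delta$, a contradiction. On $[E_0,2E_0]$ the lower bound is given by the chart of $o$.

\medskip\noindent\underline{3. The coordinates.} Let $\varphi_t$ be the flow of $X$. By part 2, (\ref{bracket}) and the chart of $o$, the derivative of $\varphi_t$ is tame on $\Delta$ for $|t|\le14/\rho$. By variation of constants, $\varphi_t$ extends with tame bounds to complex initial data and times within distance $\rho^C$ of the real ones. The period $T\circ h$ extends in the same way. Near $o$ this follows from the chart, and elsewhere from the implicit function theorem applied to the return time.

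Let $2\pi I(z)$ be the area enclosed by the orbit of $z$. Then $X=\Omega J\nabla I$ with $\Omega=\pm2\pi/T$. The flow $\psi_\phi$ of $J\nabla I$ is a $2\pi$-periodic reparametrization of $\varphi_t$. It is holomorphic and tame for $|{\rm Im}\,\phi|<\rho^C$ and $z\in\Delta_{\rho^C}$.

Average the Euclidean metric over $\psi_\phi$. We obtain an invariant analytic metric that is tame and has a tame inverse. Let ${\rm grad}$ be its gradient, and put
$$W=\frac{2I\,{\rm grad}\,I}{dI({\rm grad}\,I)}.$$
In the chart of $o$ we have $I=|z|^2/2$ and $\psi_\phi=R_\phi$. By invariance, $W=z+b(I)Jz$ there, with $b$ analytic, tame and $b(0)=0$. Let $\ell(r)$ be an integral curve of $W$ parametrized by $I=r^2/2$, so that $\ell'=W(\ell)/r$. Define
$$\Psi(r\cos\phi,r\sin\phi)=\psi_\phi(\ell(r)).$$
In the chart of $o$ this map is a rotation by the angle $\int b(I)\,dI/2I$, and so it is holomorphic and tame near the origin. Away from the origin $\ell$ solves a differential equation with tame bounds, and therefore it extends to a complex neighborhood of width $\rho^C$. Thus $\Psi$ is holomorphic and tame on $B_{\rho^C}$, where $B$ is the disc with the same area as $\Delta$. It conjugates $R_\phi$ to $\psi_\phi$ and $I\circ\Psi=|z|^2/2$. Hence $\det\Psi'=1$ and $X$ takes the required form. The values of $\Omega$ at $o$ and on $\partial\Delta$ differ by at least $\rho^2\delta/C$.

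Finally let $l>1$. Each $g_m$ fixes $o=0$ and preserves $X$, so on $\Gamma_E$ it coincides with some $\psi_{a(E)}$. Since $g_m$ has finite order, $a$ is constant. Linearizing at the origin we see that $a$ is the angle of $g_m$. Therefore $\Psi$ commutes with $g_m$. \qed

\medskip\noindent{\bf Proof of Lemma~\ref{aver}.} Consider all the slow boxes given by Lemma~\ref{points}(ii) at the points of $\K$, with $\sigma$ in place of $\rho$. The union of the half boxes $|\zeta|<1/2$ contains $\K_\eta$. We perform $N$ changes of variables. Each of them is defined by a single formula on the union of the boxes, and is estimated in each box separately in the coordinate $\zeta$. At each step the radius of the boxes decreases by $1/(2N)$ and the width of the strip by $\sigma/(2N)$.

Suppose that the field is $X+\bar P_j+Q_j$, starting with $\bar P_0=0$ and $Q_0=P$. In the coordinate $\zeta$ we have $|X|\le\eta^{1/5}$ and $|Q_0|\le\epsilon\eta^{-3/4}$. Put $K=\sigma^{-2}$. Let $Q_{j,k}$ be the Fourier coefficients of $Q_j$, and define
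$$\bar P_{j+1}=\bar P_j+\sum_{|k|\le K,\ k\cdot\nu=0}Q_{j,k}e^{ik\cdot\vartheta},\qquad
Y_j=\sum_{|k|\le K,\ k\cdot\nu\ne0}\frac{Q_{j,k}}{ik\cdot\nu}e^{ik\cdot\vartheta}.$$
The coefficients with $k\neq0$ have zero divergence. So the time-one map of $Y_j(\vartheta,\cdot)$ preserves area, and we use it as the change of variables. We have $|Y_j|\le(3K)^n\beta^{-1}|Q_j|$. The term $\nu\cdot\partial_\vartheta Y_j$ cancels the non-resonant harmonics with $|k|\le K$. By Cauchy's estimates the new remainder satisfies
$$|Q_{j+1}|\le C_N\Big[|Y_j|\big(|X+\bar P_j|+K^n|Q_j|\big)+\sigma^{-n}e^{-1/(4N\sigma)}|Q_j|\Big]\le\eta^{1/10}|Q_j|,$$
where $C_N$ depends only on $N$ and $d$. We have used $\sigma^N\le\eta\le\beta^{C_0}$ and the bound $|\bar P_j|\le2(3K)^n\epsilon\eta^{-3/4}\le\eta^{1/5}$, which follows by induction.

After $N$ steps we return to the coordinate $z$ and obtain the stated estimates. The total divergence is always $-c$, and from the first step on it is carried by $\bar P_j$. All the operations commute with complex conjugation and with the symmetries in the statement. \qed

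\medskip\noindent{\bf Proof of Lemma~\ref{end}.} In this proof \emph{small} means bounded by $\rho^{M_0-C}$.

(a) Let $o$ be the zero and $A=X'(o)$. The Green's function of $\dot y=Ay$ on $\R$ has a tame $L^1$ norm. So the integral equation for $Z-o$ is a contraction on a ball of radius $\rho^C$ in the space of bounded holomorphic functions on $S_\rho$ with the symmetry required of a response. This symmetry is preserved because, if $l>1$, then $o=0$ and $A$ commutes with the $g_m$.

(b) If some admissible zero has $|\det X'|\ge\rho^3$, then (a) applies with $\rho^6$ in place of $\rho$. Assume that there is no such zero. Put $\K=\{0\}$ if $l>1$, and $\K=\{z\in D:|X|\le\rho^{100}\}$ if $l=1$. By Lemma~\ref{points}(i), $|\det X'|\le2\rho^3$ on $\K$. Hence for each $b\in\K$ the eigenvalues $\mu_1,\mu_2$ of $X'(b)$ are real, and $|\mu_1-\mu_2|\ge\rho/2$.

\medskip\noindent\underline{1. The auxiliary equation.} We use the angles $\vartheta=\theta/l$, in which $P$ is $2\pi$-periodic. Put $\partial=(\omega/l)\cdot\partial_\vartheta$ and denote the mean value by $\langle\cdot\rangle$. For every $b\in\K$ we shall solve
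\begin{equation}\label{aux}
\partial Z=X(Z)+P(\vartheta,Z)-\xi,\qquad\langle Z\rangle=b,
\end{equation}
for the function $Z$ and the constant $\xi\in\R^2$. We use Newton's method, starting from $(Z_0,\xi_0)=(b,X(b))$. Let $\|\cdot\|_j$ be the supremum norm on the strip of width $s_j=\rho^2(1+2^{-j})/2$. Put $e_j=X(Z_j)+P(\cdot,Z_j)-\xi_j-\partial Z_j$, and let $A_j(\vartheta)$ be the Jacobian matrix of $X+P$ at $Z_j(\vartheta)$. The correction $(v_j,\zeta_j)$ is defined by
\begin{equation}\label{lin}
\partial v-A_jv+\zeta=e_j,\qquad\langle v\rangle=0.
\end{equation}
We prove by induction that (\ref{lin}) has a unique analytic solution and that
\begin{equation}\label{est}
\|v_j\|_{j+1}+|\zeta_j|\le(2^j/\rho)^C\|e_j\|_j.
\end{equation}
Since $\|e_{j+1}\|_{j+1}\le\rho^{-4}\|v_j\|^2_{j+1}$, this gives $\|e_j\|_j\le\rho^{M_0(3/2)^j}$ when $M_0$ is large.

The matrix $A_j-X'(b)$ is small. Let $L$ be a real matrix that diagonalizes $X'(b)$, with $L$ and $L^{-1}$ tame. After conjugation by $L$, the off-diagonal entries of $A_j$ are removed by a matrix with unit diagonal. The other two entries of this matrix solve Riccati equations with linear parts $\partial\pm(\mu_1-\mu_2)$ and small remaining coefficients. These linear parts have inverses of norm at most $2/\rho$ on each strip. So the Riccati equations are solved by contraction, without loss of width. The resulting diagonal matrix $a_j(\vartheta)$ is real for real $\vartheta$, and depends on $A_j$ with a tame Lipschitz constant.

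Next we solve $\partial u_j=a_j-\langle a_j\rangle$ with $\langle u_j\rangle=0$. The matrix $a_0$ is constant up to a small term, and $\|a_{i+1}-a_i\|_{i+1}\le\rho^{-C}\|v_i\|_{i+1}$ for $i<j$. Applying (\ref{dio}) to each of these increments separately, we see that $u_j$ is small on the strip of width $(s_j+s_{j+1})/2$, uniformly in $j$. Multiplying the previous change by $e^{u_j}$, we obtain on this strip
$$\partial-A_j=U(\partial-\Lambda)U^{-1},\qquad U-L\ \mbox{ small},$$
where $\Lambda=\langle a_j\rangle$ is constant, diagonal and \emph{real}. For every real $\mu$ we have $|ik\cdot\omega/l-\mu|\ge|k\cdot\omega|/l$. Therefore $\partial-\Lambda$ can be inverted on functions of mean zero, with the loss allowed in (\ref{est}), and no value of $b$ has to be excluded.

Write $v=U(\bar w+\tilde w)$ with $\bar w$ constant and $\langle\tilde w\rangle=0$. The part of mean zero of $(\partial-\Lambda)(\bar w+\tilde w)=U^{-1}(e_j-\zeta)$ determines $\tilde w$ as an affine function of $\zeta$. The remaining equations are
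$$-\Lambda\bar w+\langle U^{-1}\rangle\zeta=\langle U^{-1}e_j\rangle,\qquad\langle U\rangle\bar w+\langle U\tilde w\rangle=0.$$
The coefficient of $\zeta$ in the second one is small, uniformly in $j$. Indeed $U$ is constant up to a small term on the strip of width $\rho^2/2$, and the mean value is computed on the real torus. So this is a small perturbation of a triangular system with a tame inverse, and (\ref{est}) follows.

The iteration converges on the strip of width $\rho^2/2$, uniformly in $b$, and each iterate is continuous in $b$. We obtain a solution of (\ref{aux}) for which $\xi(b)$ is continuous, and both $Z-b$ and $\xi(b)-X(b)$ are small.

\medskip\noindent\underline{2. The bifurcation equation.} It remains to find $b$ with $\xi(b)=0$. If $l=1$, then $|X|=\rho^{100}$ on $\partial\K$. By homotopy and excision,
$$\deg(\xi,{\rm int}\,\K)=\deg(X,{\rm int}\,\K)=\deg(X,{\rm int}\,D)\ne0,$$
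and so $\xi$ has a zero. If $l>1$, then $b=0$. Since the solution of (\ref{lin}) is unique, all the iterates satisfy $Z_j(\vartheta+2\pi m/l)=g_mZ_j(\vartheta)$ and $g_m\xi_j=\xi_j$. Some $g_m$ is a non-trivial rotation, and hence $\xi=0$. In both cases $Z$ is a response. \qed

\end{document}
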